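\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSL}{\operatorname{PSL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Normal distribution of additive twists via closed horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nordentoft showed that the central values of additive twists of the $L$-function of a holomorphic cusp form of even weight obey a complex Gaussian law. We give a short proof of his theorem in its most general form: for any co-finite group, at any cusp, jointly over an orthogonal basis, and with the explicit variance. We approximate the central values by values of an antiderivative of the cusp form. The characteristic function of this antiderivative along a horocycle nearly solves a first order linear differential equation in the height. The only dynamical inputs are the ergodicity of the horocycle flow and the equidistribution of long closed horocycles, both without any rate.
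\end{abstract}
\maketitle

\section{Introduction}
This paper is about the central limit theorem for additive twists of cuspidal $L$-functions. In weight $2$ the central values of these twists are the modular symbols, for which Mazur and Rubin \cite{MR} conjectured a Gaussian law. Petridis and Risager \cite{PR} proved this on average over the denominator, and Nordentoft \cite{No} extended their theorem to every even weight. Our aim is to show that Nordentoft's theorem follows in a few pages from calculus and two classical facts about horocycles.

The earlier proofs belong to two families. The automorphic proofs \cite{PR,No} continue twisted Eisenstein series meromorphically, determine their leading poles, and compute all moments by contour integration. For modular symbols, Constantinescu \cite{Co} reaches the characteristic function directly by perturbing the Laplacian. The dynamical proofs rest on transfer operators and estimates of Dolgopyat type. They are due to Lee and Sun \cite{LS} in weight $2$ and to Bettin and Drappeau \cite{BD} in level $1$. Recently Bettin, Drappeau and Lee \cite{BDL1,BDL2} extended this method to general co-finite groups, and their results also cover Maa{\ss} forms. For newforms of weight $2$, Kim and Lee \cite{KL} have since removed the average over the denominator.

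The proof below uses no generating series, no spectral gap, no coding of geodesics and no computation of higher moments.

\subsection{Statement of results}
Let $f(z)=\sum_{n\geq1}a_f(n)e(nz)$, with $e(z)=e^{2\pi iz}$, be a holomorphic cusp form of even weight $k\geq 2$ for a co-finite group $\Gamma$ with a cusp of width $1$ at $\infty$. For a cusp $r\in\R$, the \emph{additive twist} $L(f,r,s)$ is the analytic continuation of $\sum_{n\geq 1} a_f(n)e(nr)n^{-s}$. Its central point is $s=k/2$. Put
\begin{equation}\label{Cf}
C_f:=\frac{(4\pi)^k\|f\|^2}{(k-1)!\,\vol(\Gamma)},\qquad \|f\|^2:=\int_{\Gamma\backslash\HH}y^k|f(z)|^2\frac{dx\,dy}{y^2},
\end{equation}
where $\vol(\Gamma)$ is the hyperbolic area of $\Gamma\backslash \HH$. As in \cite{No}, a \emph{standard complex normal} variable is one whose real and imaginary parts are independent standard real normal variables.

\begin{thm}[{\cite[Theorem 1.1]{No}}]\label{main}
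Let $f\in \mathcal S_k(\Gamma_0(q))$ be non-zero, with $k$ even. Choose $a/c$ uniformly at random from
$$T(X):=\{a/c : 0<a<c\leq X,\ (a,c)=1,\ q\mid c\}.$$
Then $L(f,a/c,k/2)/(C_f\log c)^{1/2}$ converges in distribution to a standard complex normal variable as $X\to\infty$.
\end{thm}

\begin{remark}
We prove directly the most general version \cite[Theorem 5.1]{No}, which allows any $\Gamma$, any orbit of cusps and several forms at once. It is Theorem \ref{general} below.
\end{remark}

\begin{remark}
The method also gives the leading term of the moments (Remark \ref{moments}). We do not recover the separate power-saving moment formulas of \cite{No}, nor the rate of convergence obtained in \cite{BDL2}.
\end{remark}

\section{Method of proof}\label{method}
Throughout we write $m=k/2$. We work with the series for the central value, evaluated inside the upper half-plane:
\begin{equation}\label{F}
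F(z):=\sum_{n\geq1}\frac{a_f(n)}{n^{m}}e(nz)=\kappa\int_0^\infty f(z+iv)v^{m-1}dv,\qquad \kappa:=\frac{(2\pi)^m}{(m-1)!}.
\end{equation}
Up to a constant, this is the $m$-fold antiderivative of $f$, which also appears in \cite{No}.

\subsection{The strategy of proof}
Although $F$ is not automorphic, $yF'(x+iy)$ is the restriction of a bounded continuous function on $\Gamma\backslash\PSL_2(\R)$. So for small $\lambda$ the function $h=\exp(i\lambda\Re F)$ varies slowly in the hyperbolic metric. Along a low horocycle, a slowly varying function is asymptotically uncorrelated with any fixed automorphic observable (Lemma \ref{decouple}). We use this lemma twice.
\begin{enumerate}
\item Since $\Re F$ is harmonic, $\Phi(y)=\int_0^1h(x+iy)\,dx$ satisfies
$$y^2\Phi''(y)=-\lambda^2\int_0^1|yF'(x+iy)|^2\,h(x+iy)\,dx.$$
The lemma replaces $|yF'|^2$ by its mean $C_f/4$. Solving the resulting equation gives a Gaussian law for $\Re F$ on the horocycle.
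\item At height $X^{-2}$, the points lying next to a cusp of denominator at most $X$ are those at which the horocycle visits a fixed set. At these points $F$ is within $O(1)$ of a central value. The lemma shows that restricting to them does not change the limit law.
\end{enumerate}

\subsection{Sources of the ideas}
The identity in the first step is a form of Hardy's identity. It is the classical tool for integral means of Bloch functions, as in Makarov's law of the iterated logarithm; see \cite{Mak} and \cite[Chapter 8]{Po}. McMullen \cite{Mc} computed the asymptotic variance of antiderivatives of automorphic forms by equidistribution, and Ivrii \cite{Iv} studied Gaussian behaviour of Bloch functions through their local variance. Proving a central limit theorem by a differential equation for the characteristic function is the Stein--Tikhomirov method \cite{Ti}, although there the variable is the frequency and here it is the height. Our first step is also a relative of the central limit theorem for the geodesic flow \cite{LJ}, which we do not use.

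The thickening of cusps in the second step is a familiar device for Farey fractions \cite{Mar,AC}. Kim and Lee \cite{KL} also compare rational points with Lebesgue-random ones, by a different coupling, and a study of truncated series at Lebesgue-random points is announced in \cite{BDL2}. The reduction of the joint law to a single form by linearity is noted in \cite{BDL2}.

Section \ref{background} collects the background and proves Lemma \ref{decouple}. Sections \ref{anti} and \ref{central} carry out the two steps.

\section{Background: Horocycles and additive twists}\label{background}
Let $G=\PSL_2(\R)$, and let $\Gamma\subset G$ be discrete and co-finite with a cusp of width $1$ at $\infty$. Let $\mu$ be the invariant probability measure on $\Gamma\backslash G$, and write $\mu(V)=\int V\,d\mu$. We view functions on $\Gamma\backslash G$ as left $\Gamma$-invariant functions on $G$. Implied constants may depend on $\Gamma$, on $f$ and on the cusp $\bb$ fixed below.

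\subsection{Closed horocycles}
Put
$$n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\text{so that}\quad n_xa_yn_u=n_{x+uy}a_y.$$
Call $V:\Gamma\backslash G\to\R$ \emph{admissible} if it is bounded, Borel, and continuous at $\mu$-almost every point. We quote two facts. Both follow from the mixing of the $G$-action on $\Gamma\backslash G$.
\begin{itemize}
\item[(E)] \emph{The horocycle flow $\Gamma g\mapsto \Gamma gn_u$ is ergodic for $\mu$} (see \cite{Mo}). By the mean ergodic theorem, for bounded Borel $V$ the averages
$$V_R(g):=\frac1R\int_0^RV(gn_u)\,du$$
therefore converge to $\mu(V)$ in $L^1(\mu)$ as $R\to\infty$.
\item[(H)] \emph{For admissible $V$ we have $\int_0^1V(n_xa_y)\,dx\to\mu(V)$ as $y\to0$.} For continuous $V$ of compact support this is Sarnak's theorem \cite{Sa}; see \cite[Section 7]{EM} for the proof by mixing. Since the limit is a probability measure, the portmanteau theorem extends it to admissible $V$.
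\end{itemize}

\begin{lemma}\label{decouple}
Let $V$ be admissible and $\eps>0$. There is $\delta\in(0,1)$ such that
$$\left|\int_0^1V(n_xa_y)h(x)\,dx-\mu(V)\int_0^1h(x)\,dx\right|\leq\eps$$
for all $0<y<\delta$ and all $h\in C^1(\R/\Z)$ with $|h|\leq1$ and $y|h'|\leq\delta$.
\end{lemma}
\begin{proof}
After subtracting a constant and rescaling, we may assume that $\mu(V)=0$ and $|V|\leq1$. By (E) we can fix $R$ with $\mu(|V_R|)<\eps/2$. For $0\leq u\leq R$, periodicity gives
$$\int_0^1V(n_xa_yn_u)h(x)\,dx=\int_0^1V(n_xa_y)h(x-uy)\,dx,$$
and $|h(x-uy)-h(x)|\leq R\delta$. Averaging over $u$, we get
$$\left|\int_0^1V(n_xa_y)h(x)\,dx\right|\leq\int_0^1|V_R(n_xa_y)|\,dx+R\delta.$$
By Fubini's theorem, almost every $g$ has the property that $V$ is continuous at $gn_u$ for almost all $u$. By dominated convergence, $V_R$ is continuous at such $g$. Thus $|V_R|$ is admissible, and (H) shows that both terms on the right are at most $\eps/2$ once $\delta$ is small enough.
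\end{proof}

\subsection{Cusps and their denominators}
Fix a cusp $\bb$ of $\Gamma$ and a scaling matrix $\sigma_\bb$. This means that $\sigma_\bb\infty=\bb$ and that the stabilizer of $\bb$ in $\Gamma$ is generated by $\sigma_\bb n_1\sigma_\bb^{-1}$. Let $\Lambda$ be the set of first columns $(a,c)^T$ of the matrices $\gamma\sigma_\bb$ with $\gamma\in\Gamma$, taken up to sign. It is $\Gamma$-invariant, and $(a,c)^T\mapsto a/c$ is a bijection from $\Lambda$ to $\Gamma\bb$. The \emph{denominator} of $r=a/c\neq\infty$ is $c(r):=|c|$. It depends only on $r$ modulo $1$, and we put
$$T_{\infty\bb}(X):=\{r\in\Gamma\bb\cap\R : c(r)\leq X\}/\Z.$$

Shimizu's lemma \cite{Sh} states that in a discrete subgroup of $G$ containing $n_1$, every non-zero lower left entry has absolute value at least $1$. The determinant of the first columns of $\gamma\sigma_\bb$ and $\gamma'\sigma_\bb$ is the lower left entry of $\sigma_\bb^{-1}\gamma^{-1}\gamma'\sigma_\bb$. Applying the lemma to $\sigma_\bb^{-1}\Gamma\sigma_\bb$, we find that distinct elements of $\Lambda$ have determinant at least $1$ in absolute value. Hence $\Lambda$ has only finitely many points in any bounded set, and
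\begin{equation}\label{spacing}
|r-r'|\geq\frac1{c(r)c(r')}\qquad\text{for distinct }r,r'\in\Gamma\bb\cap\R.
\end{equation}

\subsection{Additive twists}
Let $f\in\mathcal S_k(\Gamma)$. For $g\in G$ with bottom row $(c,d)$, put $(f|g)(z)=(cz+d)^{-k}f(gz)$. The function $(\Im z)^m|f(z)|$ is bounded on $\HH$, so
\begin{equation}\label{bounded}
(\Im z)^m|(f|g)(z)|=(\Im gz)^m|f(gz)|\ll1\qquad\text{uniformly in $g$ and $z$.}
\end{equation}
Let $r=g\infty\in\R$ with $g\in\Gamma\sigma_\bb$. For $v>0$, the point $w=g^{-1}(r+iv)$ has imaginary part $1/(c(r)^2v)$, and $v^m|f(r+iv)|=(\Im w)^m|(f|\sigma_\bb)(w)|$. The right-hand side is bounded and decays exponentially as $\Im w\to\infty$. In particular
\begin{equation}\label{decay}
v^m|f(r+iv)|\ll\min(1,c(r)^2v).
\end{equation}
The exponential decay also shows that $\int_0^\infty f(r+iv)v^{s-1}dv$ is entire in $s$. For large $\Re s$ it equals $(2\pi)^{-s}\Gamma(s)L(f,r,s)$ by termwise integration. Therefore
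\begin{equation}\label{period}
L(f,r,m)=\kappa\int_0^\infty f(r+iv)v^{m-1}dv.
\end{equation}

\section{The antiderivative along closed horocycles}\label{anti}
In this section we fix $f\in\mathcal S_k(\Gamma)$ and find the limit law of the real part of the function $F$ from \eqref{F}.

\subsection{The derivative and its mean square}
\begin{lemma}\label{B}
There is a bounded continuous function $B:\Gamma\backslash G\to\C$ with
$$B(n_xa_y)=yF'(x+iy)\qquad\text{and}\qquad\mu(|B|^2)=C_f/4.$$
\end{lemma}
\begin{proof}
Define
$$B(g):=\kappa\int_0^\infty(f|g)'(i+iv)\,v^{m-1}dv.$$
By \eqref{bounded} and Cauchy's estimate, the integrand is $\ll(1+v)^{-m-1}v^{m-1}$ uniformly in $g$. So $B$ is bounded and continuous. It is left $\Gamma$-invariant because $f|\gamma g=f|g$ for $\gamma\in\Gamma$. Since $(f|n_xa_y)(z)=y^mf(x+yz)$, the substitution $v\mapsto v/y$ and \eqref{F} give $B(n_xa_y)=yF'(x+iy)$.

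By (H), $\mu(|B|^2)$ is the limit as $y\to0$ of $y^2D(y)$, where
$$D(y):=\int_0^1|F'(x+iy)|^2dx=4\pi^2\sum_{n\geq1}|a_f(n)|^2n^{2-k}e^{-4\pi ny}.$$
Differentiate $k-2$ times, and apply (H) to the function $g\mapsto(\Im gi)^k|f(gi)|^2$. This gives
$$\Big(-\frac{d}{dy}\Big)^{k-2}D(y)=\frac{(4\pi)^k}4\int_0^1|f(x+iy)|^2dx=\left(\frac{(4\pi)^k\|f\|^2}{4\vol(\Gamma)}+o(1)\right)y^{-k}$$
as $y\to0$. All derivatives of $D$ decay exponentially at infinity. Integrating $k-2$ times from $y$ to $\infty$ turns $y^{-k}$ into $y^{-2}/(k-1)!$, so $y^2D(y)\to C_f/4$.
\end{proof}

\subsection{The differential equation}
For $X\geq3$ put
$$\lambda:=(\log X)^{-1/2},\qquad \eta:=X^{-2},\qquad h_y(x):=\exp\big(i\lambda\Re F(x+iy)\big),$$
so that $\lambda^2\log(1/\eta)=2$. The gradient of $\Re F$ has length $|F'|$, so Lemma \ref{B} gives
\begin{equation}\label{slow}
y|\partial_xh_y(x)|+y|\partial_yh_y(x)|\ll\lambda\qquad(x\in\R,\ y>0).
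\end{equation}

\begin{prop}\label{horo}
As $X\to\infty$ we have $\int_0^1h_\eta(x)\,dx\to e^{-C_f/2}$.
\end{prop}
\begin{proof}
Put
$$\beta=C_f/4,\qquad \Phi(y)=\int_0^1h_y(x)\,dx,\qquad \Psi(y)=\Phi(y)-y\Phi'(y).$$
By \eqref{slow} we have $\Psi(y)=\Phi(y)+O(\lambda)$ uniformly in $y$. Since $F$ is bounded on the line $y=1$, we also have $\Psi(1)=1+O(\lambda)$.

As $\Re F$ is harmonic, $(\partial_x^2+\partial_y^2)h_y(x)=-\lambda^2|F'(x+iy)|^2h_y(x)$. The term $\partial_x^2h_y$ integrates to zero over a period, and so
\begin{equation}\label{ode}
y\Psi'(y)=-y^2\Phi''(y)=\lambda^2\int_0^1|B(n_xa_y)|^2h_y(x)\,dx=:\lambda^2\big(\beta\Psi(y)+E(y)\big).
\end{equation}
The error $E(y)$ defined here is $O(1)$, uniformly in $y$ and $X$. Fix $\eps>0$, and let $\delta$ be given by Lemma \ref{decouple} for $V=|B|^2$, which has mean $\beta$. For large $X$, the bound \eqref{slow} lets us take $h=h_y$ in that lemma for every $y<\delta$. Hence $|E(y)|\leq\eps+O(\lambda)$ for $y<\delta$.

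Solving the linear equation \eqref{ode} gives
$$\Psi(\eta)=\eta^{\beta\lambda^2}\Psi(1)-\lambda^2\int_\eta^1(\eta/y)^{\beta\lambda^2}E(y)\frac{dy}y.$$
The first term is $e^{-2\beta}+O(\lambda)$. Splitting the integral at $\delta$, we bound the second in absolute value by
$$\lambda^2\big(\eps+O(\lambda)\big)\log(1/\eta)+O\big(\lambda^2\log(1/\delta)\big)=2\eps+o(1).$$
Since $\eps$ was arbitrary, $\Psi(\eta)$ tends to $e^{-2\beta}=e^{-C_f/2}$, and so does $\Phi(\eta)$.
\end{proof}

\section{Central values of additive twists}\label{central}
We now pass from the horocycle to the cusps, and prove the theorem in full.

\begin{thm}[{\cite[Theorem 5.1]{No}}]\label{general}
Let $\Gamma\subset\PSL_2(\R)$ be discrete and co-finite with a cusp of width $1$ at $\infty$, and let $\bb$ be any cusp of $\Gamma$. Let $k$ be even and let $f_1,\ldots,f_d$ be an orthogonal basis of $\mathcal S_k(\Gamma)$. Choose $r$ uniformly at random from $T_{\infty\bb}(X)$. Then, as $X\to\infty$, the vector
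$$\left(\frac{L(f_j,r,k/2)}{(C_{f_j}\log c(r))^{1/2}}\right)_{1\leq j\leq d}$$
converges in distribution to a vector of $d$ independent standard complex normal variables. In particular, the probability that it lies in a given box $\Omega\subset\C^d$ converges to the Gaussian measure of $\Omega$.
\end{thm}

At the finitely many $r$ with $c(r)\leq1$ the vector may be given any value. For $\Gamma=\Gamma_0(q)$ and $\bb=\infty$ we have $c(a/c)=c$, and $T_{\infty\bb}(X)$ agrees with $T(X)$ up to at most one point. Any non-zero $f$ belongs to an orthogonal basis, so Theorem \ref{main} is a special case.

\subsection{An approximation to the central value}
\begin{lemma}\label{approx}
Let $f\in \mathcal S_k(\Gamma)$, $r\in\Gamma\bb\cap\R$ and $0<y\leq c(r)^{-2}$. Then
$$L(f,r,m)=F(x+iy)+O(1)\qquad\text{whenever }|x-r|\leq y.$$
\end{lemma}
\begin{proof}
By Lemma \ref{B} we have $F'(x+iy)\ll1/y$, so we may assume $x=r$. By \eqref{F} and \eqref{period}, the difference $L(f,r,m)-F(r+iy)$ is $\kappa$ times
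$$\int_0^yf(r+iv)v^{m-1}dv+\int_y^\infty f(r+iv)\big(v^{m-1}-(v-y)^{m-1}\big)dv.$$
The last bracket lies between $0$ and $(m-1)yv^{m-2}$. So \eqref{decay} bounds the two integrals by $O(c(r)^2y)$ and $O(y\int_y^\infty v^{-2}dv)$ respectively, and both are $O(1)$.
\end{proof}

\subsection{Detecting the cusps on a horocycle}
\begin{lemma}\label{detect}
There is a Borel set $A\subset\Gamma\backslash G$ with $\mu(A)>0$ and $\mu(\partial A)=0$ such that, for all $X\geq3$ and all continuous $h:\R/\Z\to\C$,
\begin{equation}\label{unfold}
\int_0^1\mathbf 1_A(n_xa_\eta)h(x)\,dx=\sum_{r\in T_{\infty\bb}(X)}\int_{r-\eta}^rh(x)\,dx,\qquad\text{where }\eta=X^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be the triangle $\{(w_1,w_2)^T:0<w_1<w_2\leq1\}$, taken up to sign, and put
$$A:=\{\Gamma g: g^{-1}\Lambda\cap W\neq\emptyset\}.$$
This set contains a non-empty open set, so $\mu(A)>0$. Since $\Lambda$ has finitely many points in each bounded set, $\Gamma g\in\partial A$ forces $g^{-1}w\in\partial W$ for some $w\in\Lambda$. For each of the countably many $w$ this confines $g$ to a null set, so $\mu(\partial A)=0$.

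Vectors $(a,0)^T\in\Lambda$ are never moved into $W$ by $(n_xa_\eta)^{-1}$. For $(a,c)^T\in\Lambda$ with $c>0$ and $r=a/c$, we have
$$(n_xa_\eta)^{-1}\binom ac=c\,\eta^{1/2}\binom{(r-x)/\eta}{1}.$$
This lies in $W$ exactly when $c\leq X$ and $r-\eta<x<r$. So $\Gamma n_xa_\eta\in A$ if and only if $x$ lies in one of the intervals $(r-\eta,r)$ with $c(r)\leq X$. These intervals are disjoint by \eqref{spacing}, which proves \eqref{unfold}.
\end{proof}

\subsection{Normal distribution}
\begin{proof}[Proof of Theorem \ref{general}]
The function $\mathbf 1_A$ is admissible. Taking $h=1$ in \eqref{unfold} and applying (H) gives
\begin{equation}\label{count}
X^{-2}\,\#T_{\infty\bb}(X)\to\mu(A)>0.
\end{equation}
Now let $f\in\mathcal S_k(\Gamma)$ be arbitrary, and take $h=h_\eta$ in \eqref{unfold}. By \eqref{slow}, Lemma \ref{decouple} and Proposition \ref{horo}, the left-hand side tends to $\mu(A)e^{-C_f/2}$. By Lemma \ref{approx}, the right-hand side equals
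$$X^{-2}\sum_{r\in T_{\infty\bb}(X)}\Big(e^{i\lambda\Re L(f,r,m)}+O(\lambda)\Big).$$
Dividing by \eqref{count}, we obtain
\begin{equation}\label{char}
\frac1{\#T_{\infty\bb}(X)}\sum_{r\in T_{\infty\bb}(X)}\exp\left(\frac{i\Re L(f,r,m)}{(\log X)^{1/2}}\right)\to e^{-C_f/2}.
\end{equation}

Given $\xi\in\C^d$, apply \eqref{char} to $f=\sum_j\overline{\xi_j}\,C_{f_j}^{-1/2}f_j$. By orthogonality, $C_f=\sum_j|\xi_j|^2$. As $L(f,r,m)$ is linear in $f$, the left-hand side of \eqref{char} is the characteristic function at $\xi$ of the random vector
$$\big(L(f_j,r,m)/(C_{f_j}\log X)^{1/2}\big)_{1\leq j\leq d}\in\C^d=\R^{2d}.$$
By L\'evy's continuity theorem, this vector converges in distribution to the standard Gaussian on $\R^{2d}$.

Finally, \eqref{count} shows that for each $\eps>0$ the proportion of $r\in T_{\infty\bb}(X)$ with $c(r)\leq X^{1-\eps}$ tends to $0$. Thus $\log c(r)/\log X\to1$ in probability, and Slutsky's lemma allows us to replace $\log X$ by $\log c(r)$.
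\end{proof}

\begin{remark}\label{moments}
The same identity controls the moments. Let $K=\sup|B|$, take $X$ so large that $\lambda K\leq1/2$, and define $\Phi$ and $\Psi$ using the real exponential $h_y(x)=\exp(\lambda\Re F(x+iy))$. Then $|y\Phi'|\leq\Phi/2$, so $0<\Phi\leq2\Psi$, and
$$-y\Psi'=y^2\Phi''\leq\lambda^2K^2\Phi\leq2\lambda^2K^2\Psi.$$
Hence $\Phi(\eta)\leq2e^{4K^2}\Psi(1)\ll1$. By \eqref{unfold}, \eqref{count} and Lemma \ref{approx}, the mean of $\exp(\lambda\Re L(f,r,m))$ over $T_{\infty\bb}(X)$ is then bounded. Applying this to $\pm f$ and $\pm if$ shows that every power of $\lambda|L(f,r,m)|$ is uniformly integrable. The moments therefore converge to the Gaussian ones. In particular, for $f\neq0$ and each integer $n\geq0$,
$$\frac1{\#T_{\infty\bb}(X)}\sum_{r\in T_{\infty\bb}(X)}|L(f,r,k/2)|^{2n}\sim n!\,(2C_f\log X)^n.$$
\end{remark}

\end{document}
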